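\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\p}{\mathrm{P}}
\newcommand{\s}{\subseteq}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{A short construction of a Souslin tree that adds a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayut, Rinot and You proved that a wide proxy principle yields a Souslin tree
that forces the corresponding narrow proxy principle. We give a short,
self-contained proof, with all parameters retained. Our tree splits at limit
levels, and each node is placed using at most $\omega$ arbitrary choices, so no
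canonical branches are needed. One lemma gives both the Souslin property and the
hitting property in the generic extension.
\end{abstract}

\maketitle

\section{Introduction}

Jensen \cite{J} used square and diamond principles to construct higher Souslin
trees. Brodsky and Rinot \cite{BR1} introduced the proxy principles as a uniform
hypothesis for such constructions. They showed in \cite{BR2} that a \emph{wide}
instance, with fewer than $\kappa$ clubs at each ordinal, suffices for a
$\kappa$-Souslin tree. On the forcing side, Foreman and Magidor (unpublished;
see \cite{HRY}) showed that if $\lambda^{<\lambda}=\lambda$, then Baumgartner's
square $\square^B_\lambda$ can be added by a $\lambda$-closed $\lambda^+$-cc
poset.

Hayut, Rinot and You \cite{HRY} then showed that squares can be added by Souslin
trees. Their main theorem \cite[Theorem~3.4]{HRY}, from which they derive their
Theorems A--D, turns a wide proxy principle into a Souslin tree forcing the
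\emph{narrow} one, with a single club at each ordinal. To my knowledge theirs is
the only proof in the literature. This note gives a simpler one.

\subsection*{Statement}
Throughout, $\kappa$ is regular and uncountable, and limit ordinals are nonzero.
Fix an infinite cardinal $\chi$, nonzero ordinals $\xi,\sigma\le\kappa$, a
nonzero cardinal $\theta\le\kappa$, and a family $\mathcal S$ of stationary
subsets of $\kappa$. Write
$E^\kappa_{<\chi}=\{\alpha<\kappa:\cf(\alpha)<\chi\}$. For a set of ordinals
$C$, let
\begin{gather*}
\acc(C)=\{\beta\in C:\sup(C\cap\beta)=\beta>0\},\qquad
\nacc(C)=C\setminus\acc(C),\\
\suc_\sigma(C)=\{\beta\in C:\otp(C\cap\beta)\text{ is a successor ordinal}\le\sigma\}.
\end{gather*}
A club $C$ in a limit ordinal \emph{hits} a set $B$ if
$\suc_\sigma(C\setminus\gamma)\s B$ for cofinally many $\gamma\in C$. This
depends only on a tail of $C$, and it implies $B\ne\emptyset$. Call $C$
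\emph{exempt} if $\otp(C)<\chi$ and $\nacc(C)$ consists of successor ordinals.

The proxy principle
$\p_\xi(\kappa,\mu,{\sqsubseteq_\chi},\theta,\mathcal S,\mu,\sigma)$ asserts
$\diamondsuit(\kappa)$ together with the existence of a sequence
$\langle\mathcal C_\alpha:\alpha<\kappa\text{ limit}\rangle$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item $\mathcal C_\alpha$ is a nonempty family of fewer than $\mu$ clubs in
$\alpha$, each of order type at most $\xi$.
\item If $C\in\mathcal C_\alpha$ is not exempt, then
$C\cap\beta\in\mathcal C_\beta$ for all $\beta\in\acc(C)$.
\item For every $S\in\mathcal S$ and every sequence
$\langle B_i:i<\theta\rangle$ of cofinal subsets of $\kappa$, there are
stationarily many $\alpha\in S$ such that every $C\in\mathcal C_\alpha$ hits
$B_i$ for all $i<\min\{\alpha,\theta\}$.
\end{enumerate}
Entries at nonlimit ordinals play no role; one may take
$\mathcal C_0=\{\emptyset\}$ and $\mathcal C_{\beta+1}=\{\{\beta\}\}$. The
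sequence is \emph{fully coherent} if the conclusion of (P2) holds for exempt
clubs too.

A tree is \emph{normal} if every node has extensions on all higher levels, and
\emph{$\chi$-complete} if every increasing sequence of length less than $\chi$
has an upper bound. It is \emph{streamlined} if it is a subset of
${}^{<\kappa}H_\kappa$ closed under initial segments and ordered by inclusion.

\begin{theorem}
Suppose that $\nu^{<\chi}<\kappa$ for all $\nu<\kappa$, that
$S\cap E^\kappa_{<\chi}$ is nonstationary for some $S\in\mathcal S$, and that
$\p_\xi(\kappa,\kappa,{\sqsubseteq_\chi},\theta,\mathcal S,\kappa,\sigma)$
holds. Then there is a normal streamlined $\chi$-complete $\kappa$-Souslin tree
that forces $\p_\xi(\kappa,2,{\sqsubseteq_\chi},\theta,\mathcal S,2,\sigma)$.
If $\chi\le\aleph_1$, the witness in the extension can be taken fully coherent.
\end{theorem}

This is \cite[Theorem~3.4]{HRY} with two small additions: the last sentence, and
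the fact that the cofinality condition is imposed on one member of $\mathcal S$
instead of all.\footnote{In \cite{HRY} this condition is misprinted as
``$S\setminus E^\kappa_{<\chi}$ is nonstationary''. No stationary set satisfies
that when $\chi=\omega$, the case recommended there for a first reading. The
proof there uses hitting at ordinals of cofinality at least $\chi$, and all the
applications have $S\cap E^\kappa_{<\chi}$ nonstationary.}

\subsection*{What is new}
The proof in \cite{HRY} builds a tree of initial segments of square sequences,
subject to six inductive promises. Its limit nodes come from a second transfinite
recursion along each club. A well-ordering of $H_\kappa$ and an extension
operator make that recursion canonical and make it record the initial segments
of the club. The generic sequence is then modified in the extension to obtain
(P3). Lemmas on diamond, antichains, names and postprocessing are imported from
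\cite{BR1,BR2,BR3}. We make three changes.

\begin{enumerate}
\item Each pair consisting of a node $x$ and a club $C$ gets its own node
$[x,C]$, even if another node has the same predecessors. A node therefore
determines its club, and nothing has to be recorded along a branch.
\item We take as the induction hypothesis that $[x,C\cap\beta]$ lies below
$[x,C]$ at accumulation points $\beta$. This determines the predecessors of
$[x,C]$ except for at most $\omega$ final steps, which need not be canonical.
The inner transfinite recursion, the well-ordering and the extension operator
disappear. The same hypothesis gives coherence of the generic sequence.
\item Maximal antichains and names for cofinal sets are both treated as dense
sets of pairs (node, ordinal). One ground-model lemma handles both, and no
postprocessing takes place in the extension.
\end{enumerate}

Several ingredients are inherited. Using one branch for each pair $(x,C)$, and
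consulting diamond at the points of $\nacc(C)$, come from \cite{BR1,BR2}. Moving
these points down into a guessed set is a device from \cite{BR2,BR3}, also used
in \cite{HRY}. Attaching to a limit stage the club used to reach it is the usual
strategy in Jensen's forcing for square, and is central to \cite{HRY}. Splitting
into cases according to whether $\acc(C)$ is cofinal is standard in recursions
along square sequences.

Only textbook facts are used without proof. In particular, forcing with a normal
$\kappa$-Souslin tree preserves cardinals and cofinalities, and every club in
$\kappa$ in the extension contains a ground-model club.

\section{Preparation}

Assume the hypotheses of the Theorem, and let $\langle\mathcal C_\alpha\rangle$
satisfy (P1)--(P3) with $\mu=\kappa$. By $\diamondsuit(\kappa)$, fix sets
$R_\beta\s\beta\times\beta$, for $\beta<\kappa$, such that every
$R\s\kappa\times\kappa$ satisfies $R\cap(\beta\times\beta)=R_\beta$ for
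stationarily many $\beta$.

Let $\mathcal D_\alpha$ consist of the members of $\mathcal C_\alpha$ and all
clubs in $\alpha$ of order type less than $\chi$. Then
$0<|\mathcal D_\alpha|<\kappa$, and $\mathcal D_\alpha=\mathcal C_\alpha$ when
$\cf(\alpha)\ge\chi$. Moreover,
\[
C\in\mathcal D_\alpha\text{ and }\beta\in\acc(C)
\quad\Longrightarrow\quad C\cap\beta\in\mathcal D_\beta.
\]
This is trivial if $\otp(C)<\chi$, and follows from (P2) otherwise. Some
$\alpha<\kappa$ has cofinality at least $\chi$, so (P1) gives $\chi\le\xi$. Thus
all these clubs have order type at most $\xi$.

To hit sets outside the ground model we shall move clubs slightly. A
\emph{shift} of a club $C$ in $\alpha$ is a map $\pi:C\to\alpha$ such that
\[
C\cap\beta\s\pi(\beta)\le\beta\qquad\text{for all }\beta\in C.
\]
A shift fixes each point of $\acc(C)$, and $\pi(\beta)\le\beta<\pi(\beta')$ for
$\beta<\beta'$ in $C$. So $\pi$ is increasing and its range $L$ interleaves with
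$C$. Hence $L$ is a club in $\alpha$ with $\otp(L)=\otp(C)$ and
$\acc(L)=\acc(C)$. For $\gamma\in C$, the set $\suc_\sigma(C\setminus\gamma)$ is
contained in $\nacc(C)$, and $\pi$ maps it onto
$\suc_\sigma(L\setminus\pi(\gamma))$. Consequently,
\begin{equation}\tag{$*$}\label{shift}
\text{if $C$ hits $X$ and $\pi$ maps $X\cap\nacc(C)$ into $B$, then $L$ hits $B$.}
\end{equation}

\section{The tree}

We build a tree $(T,<_T)$ level by level, taking unused ordinals below $\kappa$
as new nodes. Write $T_\alpha$ for level $\alpha$, $T_{<\alpha}$ for the union
of the earlier levels, and $\hgt(x)$ for the height of $x$. To put a node
\emph{on top of} a chain is to give it the downward closure of that chain as its
set of predecessors.

For $R\s\kappa\times\kappa$ and a node $u$, let
\[
R(u)=\{\gamma:(z,\gamma)\in R\text{ for some }z\le_T u\}.
\]
For $\beta\le\kappa$, call $R$ \emph{dense below $\beta$} if for every
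$y\in T_{<\beta}$ there is $(z,\gamma)\in R$ with
\[
y\le_T z\in T_{<\beta}\qquad\text{and}\qquad\hgt(y)<\gamma<\beta.
\]
Call $\beta<\kappa$ \emph{active} if $R_\beta$ is dense below $\beta$. This is
decided once $T_{<\beta}$ is built.

Level $T_\alpha$ consists of the following nodes.
\begin{itemize}
\item If $\cf(\alpha)<\chi$, which includes zero and successor $\alpha$, put two
new \emph{plain} nodes on top of each branch of $T_{<\alpha}$ that meets all
levels below $\alpha$.
\item If $\alpha$ is a limit, of any cofinality, add a separate new node $[x,C]$
above $x$ for each pair $(x,C)\in T_{<\alpha}\times\mathcal D_\alpha$. Its
position is specified below.
\end{itemize}
A branch as in the first clause is determined by $\cf(\alpha)<\chi$ of its
nodes, so $|T_\alpha|<\kappa$ by induction. Every $x\in T_{<\alpha}$ has an
extension in $T_\alpha$: use $[x,C]$ at limits, and induction at successors. The
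plain nodes ensure $\chi$-completeness. So $T$ will be a normal $\chi$-complete
$\kappa$-tree in which every node has two immediate successors.

Write $C^x=C\setminus(\hgt(x)+1)$. Along with $u=[x,C]$ we choose a shift
$\pi_u$ of $C^x$, maintaining two conditions:
\begin{enumerate}[label=(\alph*)]
\item If $\beta\in\acc(C^x)$ and $v=[x,C\cap\beta]$, then $v<_T u$ and
$\pi_v\s\pi_u$.
\item If $\beta\in\nacc(C^x)$ is active, then $\pi_u(\beta)\in R_\beta(u)$.
\end{enumerate}

\subsection*{Placing $u=[x,C]$ on level $\alpha$}
The nodes $v_\beta=[x,C\cap\beta]$, for $\beta\in\acc(C^x)$, already exist. By
(a) at earlier levels, they form a chain above $x$, and their shifts extend one
another.

\smallskip
\emph{Case 1: $\acc(C^x)$ is cofinal in $\alpha$.} Put $u$ on top of this chain
and let $\pi_u=\bigcup_\beta\pi_{v_\beta}$. Then $\pi_u$ is a shift, (a) holds,
and (b) is inherited from the nodes $v_\beta$.

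\smallskip
\emph{Case 2: otherwise.} Since $C$ is closed, the chain is empty or has a last
node. Let $y_0$ be that last node, or $x$ if the chain is empty, and let
$\beta_0=\hgt(y_0)$. The points of $C$ above $\beta_0$ form an $\omega$-sequence
$\beta_1<\beta_2<\cdots$ cofinal in $\alpha$. Given
$y_{n-1}\in T_{\beta_{n-1}}$, if $\beta_n$ is active, choose
$(z_n,\gamma_n)\in R_{\beta_n}$ with
\[
y_{n-1}\le_T z_n\in T_{<\beta_n}\qquad\text{and}\qquad
\beta_{n-1}<\gamma_n<\beta_n.
\]
If it is not active, let $z_n=y_{n-1}$ and $\gamma_n=\beta_n$. In either case,
choose any $y_n\in T_{\beta_n}$ above $z_n$.

Put $u$ on top of $\{y_n:n<\omega\}$ and set $\pi_u(\beta_n)=\gamma_n$ for
$n\ge1$. If $y_0\ne x$, also let $\pi_u$ extend $\pi_{y_0}$ and fix $\beta_0$.
Then $\pi_u$ is a shift of $C^x$ and (a) holds. Condition (b) is inherited from
$y_0$ below $\beta_0$, and holds above $\beta_0$ by the choice of the pairs
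$(z_n,\gamma_n)$.

\smallskip
This completes the construction. The \emph{label} of $u=[x,C]$ is the range
$L_u$ of $\pi_u$. It is a club in $\hgt(u)$ of order type at most $\xi$.

\section{Proof of the Theorem}

\begin{lemma}
If $R$ is dense below $\kappa$, then there is a cofinal $X_R\s\kappa$ such that,
for every node $u=[x,C]$, if $C$ hits $X_R$ then $L_u$ hits $R(u)$.
\end{lemma}

\begin{proof}
Let $X_R$ be the set of active $\beta$ with $R_\beta\s R$. For each $y\in T$,
choose a witness $(z_y,\gamma_y)\in R$ to density. The levels of $T$ have size
less than $\kappa$, so for club many $\beta$ the ordinals $z_y$, $\hgt(z_y)$ and
$\gamma_y$ are below $\beta$ for all $y\in T_{<\beta}$. Every such $\beta$ with
$R_\beta=R\cap(\beta\times\beta)$ lies in $X_R$. Hence $X_R$ is cofinal.

If $C$ hits $X_R$, so does its tail $C^x$. By (b), $\pi_u$ maps
$X_R\cap\nacc(C^x)$ into $R(u)$. Now apply \eqref{shift}.
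\end{proof}

\subsection*{The tree is Souslin}
Let $A$ be a maximal antichain. The set
\[
R=\{z\in T:a\le_T z\text{ for some }a\in A\}\times\kappa
\]
is dense below $\kappa$. By (P3) and the hypothesis on $\mathcal S$, there is
$\alpha$ with $\cf(\alpha)\ge\chi$ such that every $C\in\mathcal C_\alpha$ hits
$X_R$. Each $u\in T_\alpha$ has the form $[x,C]$ with $C\in\mathcal C_\alpha$.
By the Lemma, $R(u)\ne\emptyset$, so $u$ extends a member of $A$. Thus
$A\s T_{<\alpha+1}$ and $|A|<\kappa$. There is no cofinal branch either, since
the immediate successors leaving it would form an antichain of size $\kappa$.

\subsection*{The generic sequence}
Let $G$ be a generic branch through $T$, with node $u_\alpha$ on level $\alpha$.
For limit $\alpha$, let $C_\alpha=L_{u_\alpha}$ if $u_\alpha$ is not plain. If
$u_\alpha$ is plain, then $\cf(\alpha)<\chi$; let $C_\alpha$ be the closure in
$\alpha$ of a cofinal set of successor ordinals of order type $\cf(\alpha)$.
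This club is exempt. We show that the families $\{C_\alpha\}$ satisfy (P1)--(P3)
with $\mu=2$. Clause (P1) is clear.

For (P2), we need only consider $u_\alpha=[x,C]$. Let
$\beta\in\acc(C_\alpha)=\acc(C^x)$. By (a), $u_\beta=[x,C\cap\beta]$ and
$\pi_{u_\beta}=\pi_{u_\alpha}\rest\beta$. Since $\pi_{u_\alpha}$ is increasing
and fixes $\beta$, we get $C_\beta=C_\alpha\cap\beta$. If $\chi\le\aleph_1$, the
clubs at plain nodes have order type $\omega$ and no accumulation points, so the
sequence is fully coherent.

For (P3), work in $V$. Fix $S\in\mathcal S$, a club $E\s\kappa$, and a name
forced to be a sequence $\langle\dot B_i:i<\theta\rangle$ of cofinal subsets of
$\kappa$. Each set
\[
R^i=\{(z,\gamma)\in T\times\kappa:z\Vdash\gamma\in\dot B_i\}
\]
is dense below $\kappa$. Given $x\in T$, apply (P3) to
$\langle X_{R^i}:i<\theta\rangle$ to find $\alpha\in S\cap E$ above $\hgt(x)$
and $C\in\mathcal C_\alpha$ that hits $X_{R^i}$ for all
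$i<\min\{\alpha,\theta\}$. The node $u=[x,C]$ extends $x$, and it forces
$\dot C_\alpha=L_u$ and $R^i(u)\s\dot B_i$. By the Lemma, it forces that
$\dot C_\alpha$ hits $\dot B_i$ for all these $i$. Since $x$ was arbitrary, it
is forced that some $\alpha\in S\cap E$ has this property. Every club in $V[G]$
contains a club from $V$, so (P3) holds in $V[G]$.

\subsection*{Diamond is preserved}
This is the standard argument. In $V[G]$, write $R(G)=\bigcup_{u\in G}R(u)$. Any
$Z\s\kappa$ equals $R(G)$ for some $R\in V$, namely
$R=\{(z,\gamma)\in T\times\kappa:z\Vdash\gamma\in\dot Z\}$, where $\dot Z$ names
$Z$. For club many $\beta$, every $\gamma\in Z\cap\beta$ has a witness
$z\in G\cap\beta$ with $(z,\gamma)\in R$. The set of $\beta$ with
$R_\beta=R\cap(\beta\times\beta)$ remains stationary, and on its intersection
with this club we have $R_\beta(G)=Z\cap\beta$. So
$\langle R_\beta(G):\beta<\kappa\rangle$ witnesses $\diamondsuit(\kappa)$.

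\subsection*{Streamlining}
It remains to change the presentation of $T$, as in \cite[\S2.3]{BR4}. For
$u\in T$, let $s_u:\hgt(u)+1\to\kappa$ list the nodes $v\le_T u$ in the tree
order. Let $T'\s{}^{<\kappa}\kappa$ consist of all initial segments of these
sequences. Its level $\alpha$ is $\{s_u\rest\alpha:u\in T_\alpha\}$, and
$u\mapsto s_u$ is an isomorphism of $T$ onto the dense set of nodes of $T'$ of
successor length. Hence $T'$ is a normal streamlined $\kappa$-Souslin tree with
the same generic extensions as $T$. A strictly increasing sequence
$\langle t_j\rangle$ of limit length in $T'$ interleaves with
$\langle t_{j+1}\rest(\dom(t_j)+1)\rangle$, which lies in the copy of $T$. So
$T'$ is also $\chi$-complete. This proves the Theorem. \qed

\section{An example}

The applications of \cite[Theorem~3.4]{HRY} in that paper use only its
statement, so the proof above serves for all of them. As an illustration we
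recover \cite[Theorem~A]{HRY}. Recall that $\square^B_\lambda$ asserts (P1) and
(P2) for $\kappa=\lambda^+$, $\mu=2$ and $\xi=\chi=\lambda$, and that
$\square_\lambda$ asks in addition for full coherence.

Let $\lambda=\lambda^{<\lambda}$ be uncountable, let
$S=\{\alpha<\lambda^+:\cf(\alpha)=\lambda\}$, and let
$\langle A_\alpha:\alpha\in S\rangle$ witness $\diamondsuit(S)$. For limit
$\alpha\notin S$, let $\mathcal C_\alpha$ consist of all clubs in $\alpha$ of
order type less than $\lambda$. For $\alpha\in S$, let it consist of one club
$C$ of order type $\lambda$, with $\nacc(C)\s A_\alpha$ whenever $A_\alpha$ is
cofinal in $\alpha$. This sequence is fully coherent and satisfies (P1) and (P3)
for $\kappa=\mu=\lambda^+$, $\xi=\lambda$, $\theta=\sigma=1$ and
$\mathcal S=\{S\}$. With $\chi=\lambda$, the Theorem gives a $\lambda$-complete
$\lambda^+$-Souslin tree forcing $\square^B_\lambda$. With $\chi=\aleph_1$, it
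gives an $\aleph_1$-complete $\lambda^+$-Souslin tree forcing $\square_\lambda$.

\begin{thebibliography}{9}

\bibitem{BR1}
A.~M. Brodsky and A.~Rinot,
\emph{A microscopic approach to Souslin-tree constructions, Part I},
Ann. Pure Appl. Logic \textbf{168} (2017), 1949--2007.

\bibitem{BR2}
A.~M. Brodsky and A.~Rinot,
\emph{More notions of forcing add a Souslin tree},
Notre Dame J. Form. Log. \textbf{60} (2019), 437--455.

\bibitem{BR3}
A.~M. Brodsky and A.~Rinot,
\emph{Distributive Aronszajn trees},
Fund. Math. \textbf{245} (2019), 217--291.

\bibitem{BR4}
A.~M. Brodsky and A.~Rinot,
\emph{A microscopic approach to Souslin-tree construction, Part II},
Ann. Pure Appl. Logic \textbf{172} (2021), 102904.

\bibitem{HRY}
Y.~Hayut, A.~Rinot and Z.~You,
\emph{More notions of forcing add a square},
preprint, arXiv:2607.23637 (2026).

\bibitem{J}
R.~B. Jensen,
\emph{The fine structure of the constructible hierarchy},
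Ann. Math. Logic \textbf{4} (1972), 229--308.

\end{thebibliography}

\end{document}
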